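\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dc}{\textsc{Disconnected Cut}\xspace}
\newcommand{\cc}{\textsc{Compatible Cuts}\xspace}
\newcommand{\te}{\textsc{Ternary Equations}\xspace}
\newcommand{\nae}{\textsc{NAE-3-SAT}\xspace}
\newcommand{\contr}[1]{$#1$-\textsc{Contractibility}}
\newcommand{\comp}[1]{$#1$-\textsc{Compaction}}
\newcommand{\problem}[3]{\par\medskip\noindent
  \begin{tabular}{@{}lp{0.82\textwidth}@{}}
  \multicolumn{2}{@{}l}{#1}\\ \emph{Input:} & #2\\ \emph{Question:} & #3
  \end{tabular}\par\medskip}

\title{Disconnected Cut is Hard in $K_{1,4}$-free Graphs,\\
and Contraction to a Cycle is Hard in Claw-free Graphs}
\author{Claude}
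\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disconnected cut of a connected graph is a vertex set $U$ such that both $U$
and its complement induce disconnected subgraphs. Martin, Paulusma and van
Leeuwen showed that the existence of such a cut can be tested in polynomial
time in claw-free graphs, that is, in graphs with no induced $K_{1,3}$. We show
that the problem is NP-complete in graphs with no induced $K_{1,4}$, which
completes the classification for excluded stars. The reduction is also a short
new proof of NP-completeness in general graphs.

We also determine the running time that the hard cases require. We solve the
problem in $16^{\alpha}n^{O(1)}$ time on all $n$-vertex graphs of independence
number $\alpha$, and deduce a $2^{O(\sqrt n)}$ time algorithm for
$K_{1,t}$-free graphs, for every fixed $t$. For $t\ge4$, neither exponent can be
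improved by more than a constant factor unless the Exponential Time Hypothesis
fails.

Finally, we settle two related problems that remained open in claw-free graphs:
contraction and compaction to the four-cycle are both NP-complete, even in line
graphs. The same holds for contraction to any longer cycle and to the path on
six vertices.
\end{abstract}

\section{Introduction}

A \emph{disconnected cut} of a connected graph $G=(V,E)$ is a set $U\subseteq V$
such that each of $G[U]$ and $G[V\setminus U]$ has at least two components. We
study the following problem.

\problem{\dc}{A connected graph $G$.}{Does $G$ have a disconnected cut?}

It is convenient to treat this as a colouring problem. Fix a connected graph $H$
with at least one edge. In this paper an \emph{$H$-colouring} of $G$ is a map
$c\colon V(G)\to V(H)$ that sends the ends of every edge to equal or adjacent
vertices. Let $C_k$ be the cycle on $\Z_k$ and let $P_k$ be the path on
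$\{1,\dots,k\}$. A $C_4$-colouring then simply forbids \emph{opposite} colours
$i$ and $i+2$ on adjacent vertices. The disconnected cuts of $G$ are exactly the
sets $c^{-1}(\{0,2\})$, where $c$ is a surjective $C_4$-colouring.

An $H$-colouring is a \emph{compaction} if every edge of $H$ is the image of an
edge of $G$. It is a \emph{contraction} if, in addition, every colour class
induces a connected subgraph. A contraction exists exactly when $H$ can be
obtained from $G$ by contracting edges.

\problem{\contr{H} (respectively, \comp{H})}{A graph $G$.}{Does $G$ have a
contraction (respectively, a compaction) to $H$?}

In general graphs, \contr{C_4} and \contr{P_4} were shown to be NP-complete by
Brouwer and Veldman~\cite{BV}, and \comp{C_4} by Vikas~\cite{Vikas}. The status
of \dc was open for much longer, until Martin and Paulusma~\cite{MP} proved it
NP-complete. One difficulty is that every connected graph of diameter at least
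three is a YES-instance~\cite{FMPS}. In a reduction, therefore, no two gadgets
can be far apart.

A graph is \emph{$K_{1,t}$-free} if no vertex has $t$ pairwise nonadjacent
neighbours. For $t=3$ these are the \emph{claw-free} graphs, which include all
line graphs. Fiala, Kami\'nski and Paulusma~\cite{FKP} proved that in claw-free
graphs \contr{P_4} is solvable in polynomial time, while \contr{P_7} and
\contr{C_6} are NP-complete. Because of its connection with \contr{C_4}, Ito et
al.~\cite{IKPT} asked for the complexity of \dc in claw-free graphs. Martin,
Paulusma and van Leeuwen~\cite{MPL} answered this with a polynomial-time
algorithm. They also handled every other excluded induced subgraph on four
vertices apart from $K_4$, and so in particular the graphs of independence
number at most three. Their work left \contr{C_4} and \comp{C_4} open in
claw-free graphs. As far as we know, the complexity of \dc in $K_{1,t}$-free
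graphs was not known for any $t\ge4$.

\paragraph{Our Results.}
Our main result shows that the algorithm of~\cite{MPL} cannot be extended to any
larger star unless $\mathrm P=\mathrm{NP}$. We write $n$ for the number of
vertices of the input graph, $\alpha$ for its independence number, and ETH for
the Exponential Time Hypothesis.

\begin{theorem}\label{thm:hard}
\dc is NP-complete in $K_{1,4}$-free graphs, and even in line graphs of
$3$-uniform hypergraphs. Unless ETH fails, it cannot be solved in this class in
$2^{o(\sqrt n)}$ time or in $2^{o(\alpha)}n^{O(1)}$ time.
\end{theorem}

The proof does not use~\cite{MP}. We match both lower bounds with an algorithm.

\begin{theorem}\label{thm:alg}
\dc can be solved in $16^{\alpha}n^{O(1)}$ time and polynomial space. In
$K_{1,t}$-free graphs it can be solved in $16^{t\sqrt n}n^{O(1)}$ time and
polynomial space.
\end{theorem}

Thus, under ETH, the complexity of \dc in $K_{1,t}$-free graphs is
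$2^{\Theta(\sqrt n)}$ for every fixed $t\ge4$. For contraction and compaction,
hardness begins one step earlier.

\begin{theorem}\label{thm:line}
The following problems are NP-complete in line graphs, and hence in claw-free
graphs: \comp{C_4}, \contr{C_k} for every fixed $k\ge4$, and \contr{P_6}.
\end{theorem}

A graph contracts to $C_3$ exactly when it is connected and is not a tree, so
Theorem~\ref{thm:line} completes the classification for cycles. Among paths only
$P_5$ remains, and we do not resolve that case.

\paragraph{Related Techniques.}
Our algorithm uses the standard reduction from lists of size two to
\textsc{2-SAT}~\cite{Edwards,FHKM} and a majority argument that goes back to
Baker and Pixley~\cite{BP}. Bounding the branching by the size of an independent
set, and finishing with a tractable binary constraint problem, is a scheme used
by Cygan et al.~\cite{CPPPW} for \textsc{Dominating Set} in claw-free graphs. A
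combination of branching and \textsc{2-SAT} was recently applied to
\textsc{2-Subcoloring} under a related parameter~\cite{leaf}.
Lemma~\ref{lem:te} is a variant of the hardness of \textsc{Weak Partition}, due
to van Emde Boas~\cite{vEB}. The reduction for $P_6$ encodes the search for a
path whose edges can be deleted without disconnecting the graph. Problems of
this kind were shown to be hard by Bern\'ath and Kir\'aly~\cite{BK}.

\paragraph{Organization of the rest of the paper.}
Section~\ref{s:alg} contains the algorithm of Theorem~\ref{thm:alg}.
Sections~\ref{s:hard} and~\ref{s:line} contain the reductions for
Theorems~\ref{thm:hard} and~\ref{thm:line}. Open problems are collected in
Section~\ref{s:concl}.

\paragraph{Notation.}
Graphs are finite and simple, and $N[v]$ is the closed neighbourhood of $v$. The
negation of a literal $a$ is $\bar a$. All the problems we consider clearly
belong to NP.

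The \emph{line graph} $L(F)$ of a graph or hypergraph $F$ has the edges of $F$
as its vertices, two of them being adjacent if they intersect. Let $c$ be a
$C_k$-colouring of $L(F)$, where $k\ge4$. The edges containing a vertex $x$ of
$F$ form a clique of $L(F)$. Since $C_k$ has no triangle, we can choose
$\ell(x)\in\Z_k$ so that
\begin{equation}\label{eq:label}
  c(e)\in\{\ell(x),\ell(x)+1\}\qquad\text{whenever }x\in e.
\end{equation}
We call $\ell$ a \emph{labelling} for $c$. The vertices of an edge $e$ have
labels in $\{c(e)-1,c(e)\}$, so these labels are equal or adjacent. Conversely,
if maps $c$ and $\ell$ satisfy~\eqref{eq:label}, then $c$ is a $C_k$-colouring
of $L(F)$.

\section{Finding a disconnected cut}\label{s:alg}

This section is devoted to Theorem~\ref{thm:alg}. The algorithm fixes the
colours of vertices one at a time. It only ever gives a vertex a colour whose
parity does not yet occur in the neighbourhood of that vertex. In
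Section~\ref{ss:fresh} we see that this can happen at most $2\alpha$ times. In
Section~\ref{ss:branch} we show that four such choices always suffice for an
exhaustive branching. Section~\ref{ss:stars} bounds $\alpha$ in $K_{1,t}$-free
graphs.

\subsection{Fresh colours}\label{ss:fresh}

We first take care of surjectivity.

\begin{step}\label{st:guess}
Guess four distinct vertices, and fix their colours to be $0,1,2,3$.
\end{step}

At any later moment the colours of some set $D$ of vertices have been fixed. A
\emph{solution} is a $C_4$-colouring of $G$ that agrees with these colours.

\begin{definition}
The \emph{list} $\Lambda(v)$ of a vertex $v\in D$ consists of its fixed colour.
For $v\notin D$, it consists of all $i\in\Z_4$ such that no neighbour of $v$ in
$D$ has colour $i+2$. A colour $i$ is \emph{fresh} for $v$ if both $i$ and $i+2$
belong to $\Lambda(v)$.
\end{definition}

The solutions are exactly the $C_4$-colourings that respect all lists. Lists are
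recomputed whenever $D$ grows.

\begin{lemma}\label{lem:depth}
The operation of fixing a vertex to a fresh colour can be performed at most
$2\alpha$ times in succession.
\end{lemma}
\begin{proof}
If $i$ is fresh for $v$, then $v\notin D$, and no neighbour of $v$ in $D$ has a
colour of the same parity as $i$. Hence the vertices that receive even colours
in these operations form an independent set, and so do those that receive odd
colours.
\end{proof}

\begin{step}\label{st:four}
If some list is empty, reject this branch. Otherwise, if some vertex $v$ has
$\Lambda(v)=\Z_4$, branch into the four ways of fixing its colour, and repeat
this step in each branch.
\end{step}

All four colours are fresh for $v$ here.

\subsection{Lists of size three}\label{ss:branch}

After Step~\ref{st:four}, let $W$ be the set of vertices with lists of size
three, and let $R=V\setminus W$. Lists in $R$ have size one or two. For $w\in W$
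there is a unique \emph{middle} colour $m(w)$ with
$\Lambda(w)=\{m(w)-1,m(w),m(w)+1\}$. The other two colours of this list are
fresh, but the middle one is not. So we cannot afford to branch on an arbitrary
vertex of $W$.

\begin{definition}
A set $Z\subseteq W$ is \emph{feasible} if $G[R\cup Z]$ has a $C_4$-colouring
that respects the lists on $R$ and gives every $w\in Z$ the colour $m(w)$.
\end{definition}

In this definition each vertex has at most two possible colours, and each edge
forbids some pairs of them. Feasibility is therefore an instance of
\textsc{2-SAT} and can be tested in polynomial time.

\begin{lemma}\label{lem:helly}
If $W$ is not feasible, then it has an infeasible subset of size at most two.
\end{lemma}
\begin{proof}
Let $Z\subseteq W$ be a smallest infeasible set, and suppose that it contains
three distinct vertices $z_1,z_2,z_3$. For $j=1,2,3$ let $c_j$ be a colouring
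that shows $Z\setminus\{z_j\}$ to be feasible. For $v\in R$ at least two of
$c_1(v),c_2(v),c_3(v)$ coincide, since $|\Lambda(v)|\le2$. Let $c(v)$ be this
common value. For $w\in Z$ let $c(w)=m(w)$.

For every vertex of $R\cup Z$ there are at least two indices $j$ such that $c_j$
is defined at this vertex and agrees there with $c$. So for every edge of
$G[R\cup Z]$, some $c_j$ agrees with $c$ at both ends, and these ends do not
have opposite colours. Thus $Z$ is feasible, a contradiction.
\end{proof}

\begin{step}\label{st:three}
If $W$ is feasible, return YES. Otherwise find an infeasible $Z\subseteq W$ with
$|Z|\le2$. If $Z=\emptyset$, reject this branch. If not, branch over all $w\in Z$
and both fresh colours of $w$: fix $w$ to that colour and return to
Step~\ref{st:four}.
\end{step}

\begin{lemma}\label{lem:alg}
Steps~\ref{st:guess}--\ref{st:three} solve \dc in $16^\alpha n^{O(1)}$ time and
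polynomial space.
\end{lemma}
\begin{proof}
The graph has a disconnected cut if and only if some guess in
Step~\ref{st:guess} has a solution. Step~\ref{st:four} is exhaustive. In
Step~\ref{st:three}, a colouring that shows $W$ to be feasible is a solution. If
$Z$ is infeasible, then every solution gives some $w\in Z$ a colour other than
$m(w)$, and this colour is fresh. So Step~\ref{st:three} is exhaustive as well.

There are at most $n^4$ guesses. Every later branching has at most four cases,
and each case fixes a fresh colour. By Lemma~\ref{lem:depth}, the search tree of
a guess has at most $4^{2\alpha}$ leaves. Each node takes polynomial time, and a
depth-first traversal uses polynomial space.
\end{proof}

\subsection{Excluding a star}\label{ss:stars}

The first part of the next lemma is from~\cite{FMPS}. We include its short
proof.

\begin{lemma}\label{lem:diam}
Let $G$ be connected. If $G$ has diameter at least three, then it has a
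disconnected cut. If $G$ has diameter at most two and is $K_{1,t}$-free, then
$\alpha\le1+t\sqrt n$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be at distance at least three. Give colour $0$ to $u$, colour
$1$ to its neighbours, colour $3$ to $v$, and colour $2$ to all other vertices.
This is a $C_4$-colouring. It is surjective, because $u$ and $v$ both have
neighbours, and those of $v$ get colour $2$.

For the second part, let $I$ be a maximum independent set. Any two vertices of
$I$ have a common neighbour, and every vertex has at most $t-1$ neighbours in
$I$. Hence $\binom{\alpha}{2}\le n\binom{t-1}{2}$, which gives
$(\alpha-1)^2\le t^2n$.
\end{proof}

Given a connected $K_{1,t}$-free graph, we return YES if its diameter is at
least three, and apply Lemma~\ref{lem:alg} otherwise. This proves
Theorem~\ref{thm:alg}.

\section{Hardness in $K_{1,4}$-free graphs}\label{s:hard}

We now turn to Theorem~\ref{thm:hard}. We start from \nae, which asks for an
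assignment under which each of $M$ given triples of literals, over $N$
variables, contains both a true and a false literal. There is a linear reduction
from \textsc{3-SAT}: a clause $a\vee b\vee c$ is replaced by the triples
$(a,b,y)$ and $(\bar y,c,f)$, where the new variable $y$ is private to the
clause and the new variable $f$ is shared by all clauses. So \nae is NP-hard,
and by the Sparsification Lemma~\cite{IPZ} it has no $2^{o(N+M)}$ time algorithm
unless ETH fails.

The reduction passes through the following problem.

\problem{\cc}{A finite set $X$ and pairs $(A_1,B_1),\dots,(A_q,B_q)$ of subsets
of $X$, each subset of size one or two.}{Are there two \emph{nonconstant}
functions $\varphi,\psi\colon X\to\{0,1\}$ such that for every $i$, the function
$\varphi$ is constant on $A_i$ or the function $\psi$ is constant on $B_i$?}

This problem cannot prescribe any value of $\varphi$ or $\psi$. Nevertheless,
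being nonconstant is enough to force both functions to be truth assignments.

\begin{lemma}\label{lem:cc}
An instance of \nae can be transformed in polynomial time into an equivalent
instance of \cc with $|X|=2N$ and $q=4N^2+M$.
\end{lemma}
\begin{proof}
Let $X$ be the set of all literals. We take the pairs
\begin{align}
  &(\{a,b\},\{a,\bar b\}) &&\text{for all }(a,b)\in X\times X,\label{eq:all}\\
  &(\{a,\bar b\},\{b,\bar c\}) &&\text{for every given triple }(a,b,c).
  \label{eq:clause}
\end{align}

Let $\sigma\colon X\to\{0,1\}$ be a solution of the \nae instance, and put
$\varphi=\psi=\sigma$. This function is nonconstant. The pairs~\eqref{eq:all}
are satisfied because $\sigma(a)$ equals one of $\sigma(b)$ and
$\sigma(\bar b)$. A pair~\eqref{eq:clause} is satisfied if and only if
$\sigma(a)\ne\sigma(b)$ or $\sigma(b)\ne\sigma(c)$, and this is the condition on
the triple $(a,b,c)$.

Conversely, let $\varphi,\psi$ be a solution of \cc. The sets
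$S=\varphi^{-1}(1)$ and $T=\varphi^{-1}(0)$ are nonempty. Write
$\bar S=\{\bar a:a\in S\}$ and $\bar T=\{\bar b:b\in T\}$. For all $a\in S$ and
$b\in T$, the pairs~\eqref{eq:all} for $(a,b)$ and for $(b,a)$ give
\[
  \psi(a)=\psi(\bar b)\qquad\text{and}\qquad\psi(b)=\psi(\bar a).
\]
Hence $\psi$ is constant on $S\cup\bar T$ and on $T\cup\bar S$. These two sets
cover $X$, and $\psi$ is nonconstant. So $\psi$ takes different values on them,
and they are disjoint. In particular $S\cap\bar S=T\cap\bar T=\emptyset$, which
says that $\varphi$ is a truth assignment. Moreover, $\psi$ is $\varphi$ or
$1-\varphi$, so the two functions are constant on the same sets. The
pairs~\eqref{eq:clause} now show that $\varphi$ solves the \nae instance.
\end{proof}

\begin{lemma}\label{lem:dc}
An instance of \cc with $X\neq\emptyset$ can be transformed in polynomial time
into an equivalent instance $G$ of \dc, where $G$ is the line graph of a
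$3$-uniform hypergraph, has at most $4q+|X|^2$ vertices, and has independence
number at most $|X|$.
\end{lemma}
\begin{proof}
Append to the instance the pairs $(\{x\},\{y\})$ for all $x,y\in X$. They are
always satisfied. Define a hypergraph with a \emph{row} $r_x$ and a
\emph{column} $s_x$ for every $x\in X$, and a vertex $w_i$ for every pair
$(A_i,B_i)$ of the extended instance. Its edges are the triples
\[
  \{r_x,s_y,w_i\}\qquad\text{with }x\in A_i\text{ and }y\in B_i.
\]
Let $G$ be its line graph. Thanks to the appended pairs, any row and any column
lie in a common triple. It follows that $G$ is connected. The bound on the
number of triples is immediate. Every triple contains a row, so at most $|X|$
triples are pairwise disjoint.

Suppose that $\varphi,\psi$ is a solution. Put $\ell(r_x)=2\varphi(x)$ and
$\ell(s_y)=2\psi(y)+1$. If $\varphi$ is constant on $A_i$, let $\ell(w_i)$ be the
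common label of the rows $r_x$ with $x\in A_i$. Otherwise $\psi$ is constant on
$B_i$, and we let $\ell(w_i)$ be the common label of the columns $s_y$ with
$y\in B_i$. Each triple $e$ now carries exactly two distinct labels, one even
and one odd. They form the set $\{j-1,j\}$ for a unique $j\in\Z_4$, and we put
$c(e)=j$. Then~\eqref{eq:label} holds, so $c$ is a $C_4$-colouring of $G$. As
$\varphi$ and $\psi$ are nonconstant, all four combinations of an even and an
odd label occur. Thus $c$ is surjective.

Conversely, let $c$ be a surjective $C_4$-colouring of $G$, and let $\ell$ be a
labelling for it. Let $P$ be the set of labels of rows and $Q$ the set of labels
of columns. For every $j\in\Z_4$ some triple has colour $j$, so both $P$ and $Q$
meet $\{j-1,j\}$. A subset of $\Z_4$ that meets all four consecutive pairs
contains $\{0,2\}$ or $\{1,3\}$. On the other hand, no label in $P$ is opposite
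to a label in $Q$, because any row and any column share a triple. Therefore one
of $P,Q$ equals $\{0,2\}$ and the other equals $\{1,3\}$. After adding $1$ to all
colours and labels if necessary, we have $P=\{0,2\}$ and $Q=\{1,3\}$.

The equations $\ell(r_x)=2\varphi(x)$ and $\ell(s_y)=2\psi(y)+1$ now define
nonconstant functions $\varphi$ and $\psi$. Consider a pair $(A_i,B_i)$. If
$\ell(w_i)$ is even, then for every $x\in A_i$ the label $\ell(r_x)$ is even and
not opposite to $\ell(w_i)$, so it equals $\ell(w_i)$. Hence $\varphi$ is
constant on $A_i$. If $\ell(w_i)$ is odd, the same argument shows that $\psi$ is
constant on $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A triple cannot meet four pairwise disjoint triples, so line graphs of
$3$-uniform hypergraphs are $K_{1,4}$-free. Lemmas~\ref{lem:cc} and~\ref{lem:dc}
reduce \nae to \dc in such a graph, with $n=O(N^2+M)$ and $\alpha\le2N$. This
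gives NP-hardness. Either of the two running times in the statement would solve
\nae in $2^{o(N+M)}$ time.
\end{proof}

\section{Compaction and contraction in claw-free graphs}\label{s:line}

The three parts of Theorem~\ref{thm:line} are Lemmas~\ref{lem:comp},
\ref{lem:cycle} and~\ref{lem:path} below.

The first two of them pass from a graph $F$ to its line graph in the same way.
Given a $C_k$-colouring $\ell$ of $F$, define the \emph{derived colouring} of
$L(F)$ by giving colour $j$ to every edge of $F$ whose ends have the values
$j,j$ or $j-1,j$ under $\ell$. It satisfies~\eqref{eq:label}, so it is a
$C_k$-colouring.

\begin{lemma}\label{lem:derived}
Let $k\ge4$ and let $\ell$ be a $C_k$-colouring of $F$. Suppose that for every
$j$ some vertex of $\ell^{-1}(j)$ has neighbours in both $\ell^{-1}(j-1)$ and
$\ell^{-1}(j+1)$. Then the derived colouring is a compaction. If moreover every
set $\ell^{-1}(j)$ is connected, then it is a contraction.
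\end{lemma}
\begin{proof}
Edges of colours $j$ and $j+1$ meet at the given vertex of $\ell^{-1}(j)$, which
proves the first claim. For the second, the edges of colour $j$ include all
edges inside $\ell^{-1}(j)$, and each of them has an end in this set.
\end{proof}

\subsection{Compaction to the four-cycle}

\begin{lemma}\label{lem:comp}
\comp{C_4} is NP-hard in line graphs.
\end{lemma}
\begin{proof}
Let $G$ be the graph constructed in Lemma~\ref{lem:dc}. We claim that $L(G)$ has
a compaction to $C_4$ if and only if $G$ has a disconnected cut.

A labelling for a compaction of $L(G)$ is a $C_4$-colouring of $G$. It is
surjective, since a vertex at which edges of colours $j$ and $j+1$ meet must
have label $j$.

Conversely, if $G$ has a disconnected cut, then the instance of \cc has a
solution. Take the colouring of $G$ built from this solution in
Lemma~\ref{lem:dc}. In a triple of colour $j$, the row and the column have
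labels $j-1$ and $j$, in some order. We can keep either one of them and replace
the other by a row or column with the opposite label, and the resulting pair
again lies in a triple. So every triple of colour $j$ has neighbours of colours
$j-1$ and $j+1$, and Lemma~\ref{lem:derived} applies.
\end{proof}

\subsection{Contraction to a cycle}

A $C_k$-colouring wraps a cycle of length $k$ around $C_k$ once forwards, once
backwards, or not at all. We use these winding numbers as the unknowns of a
linear system.

\problem{\te}{A system of equations of the form $x+y=z$, each with three
distinct variables. Every variable occurs in some equation.}{Does the system
have a nonzero solution with all values in $\{-1,0,1\}$?}

\begin{lemma}\label{lem:te}
\te is NP-hard.
\end{lemma}
\begin{proof}
We reduce from \textsc{Positive 1-in-3-SAT}~\cite{GJ}: given three-element sets
of Boolean variables, make exactly one variable in each set true. Introduce a
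variable $t$. For every Boolean variable $x$, introduce variables $x,x',x''$ and
the equations $x+x'=t$ and $x'+x''=x$. For every given set $\{x,y,z\}$, add the
equation $x+y=z'$. The system is equivalent to the conditions
\[
  x'=t-x,\qquad x''=2x-t,\qquad x+y+z=t.
\]
A satisfying assignment gives a solution with $t=1$. Conversely, take a nonzero
solution with values in $\{-1,0,1\}$. If $t=0$, then $x''=2x$ forces $x=0$ for
every $x$, and all variables vanish. So $t\ne0$, and after changing all signs if
necessary, $t=1$. Then $x'=1-x$ forces $x\in\{0,1\}$, and we have a satisfying
assignment.
\end{proof}

\begin{lemma}\label{lem:cycle}
For every $k\ge4$, \contr{C_k} is NP-hard in line graphs.
\end{lemma}
\begin{proof}
Let $T$ be the graph on $\{(a,b)\in\Z^2:0\le b\le a\le k\}$ in which two points
are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. It is a
plane graph, and all its bounded faces are triangles.

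Given an instance of \te, we build a graph $F$. Take a vertex $o$ and, for every
variable $x$, a cycle $x_0x_1\dots x_k$ with $x_0=x_k=o$ whose other vertices
are new. For every equation $x+y=z$ take a copy of $T$, and for $0\le i\le k$
identify
\[
  (i,0)\text{ with }x_i,\qquad (k,i)\text{ with }y_i,\qquad
  (i,i)\text{ with }z_i.
\]
Parallel edges are merged. Within one copy only the three corners are identified
with each other, and they are pairwise nonadjacent, so no loops arise. We show
that $L(F)$ contracts to $C_k$ if and only if the system is a YES-instance.

\medskip\noindent\emph{From a solution to a contraction.}
Let $s$ be a nonzero solution with values in $\{-1,0,1\}$ whose support is
minimal under inclusion. Join two variables of the support if they occur in a
common equation. The resulting graph $\Gamma$ is connected, since keeping $s$ on
one component and setting it to zero elsewhere again gives a solution.

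In the copy of $T$ for $x+y=z$, put $\ell(a,b)=a\,s(x)+b\,s(y)\bmod k$. For
every variable $p$, each copy that contains the cycle of $p$ gives $p_i$ the
value $i\,s(p)\bmod k$. So $\ell$ is well defined on $F$. Along an edge it
changes by $\pm s(x)$, $\pm s(y)$ or $\pm s(z)$, so it is a $C_k$-colouring. The
cycle of any variable in the support provides the vertices required in
Lemma~\ref{lem:derived}. It remains to check that the sets $\ell^{-1}(j)$ are
connected.

In each equation, either all three variables are zero or exactly one is. In the
first case $\ell$ is zero on the whole copy, which contains $o$. In the second
case $a\,s(x)+b\,s(y)$ is one of $\pm a$, $\pm b$, $\pm(a-b)$. Its level sets in
$T$ are $k+1$ paths parallel to the side of the zero variable. The two extreme
ones, this side and the opposite corner, have $\ell=0$ and contain $o$. The
others have the $k-1$ nonzero values of $\ell$, and each of them joins the sides
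of the two nonzero variables.

Hence $\ell^{-1}(0)$ is a union of connected sets containing $o$. For $j\ne0$,
the cycle of each variable of the support has exactly one vertex in
$\ell^{-1}(j)$. The set $\ell^{-1}(j)$ is a union of paths that join these
vertices, with at least one path for each edge of $\Gamma$. So it is connected
too.

\medskip\noindent\emph{From a contraction to a solution.}
Let $c$ be a contraction of $L(F)$ to $C_k$, with labelling $\ell$. For an end
$u$ of an edge $e$, define the integer $h(u,e)\in\{0,1\}$ by
$c(e)\equiv\ell(u)+h(u,e)\pmod k$. For $e=uv$ put
\[
  d(u,v)=h(u,e)-h(v,e)\in\{-1,0,1\}.
\]
Then $d(v,u)=-d(u,v)$ and $d(u,v)\equiv\ell(v)-\ell(u)\pmod k$. So the sum of $d$
along any closed walk is divisible by $k$. In particular,
\[
  s(x)=\frac1k\sum_{i=0}^{k-1}d(x_i,x_{i+1})
\]
belongs to $\{-1,0,1\}$ for every variable $x$. Since $k\ge4$, the sum of $d$
around a triangle is zero. The bounded faces of $T$ are triangles, so on each
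copy of $T$, taken before the identifications, there is an integer function $g$
with $g(0,0)=0$ and $d(u,v)=g(v)-g(u)$ on every edge. Computing $g(k,k)$ along
the boundary in two ways gives $s(x)+s(y)=s(z)$. Thus $s$ is a solution.

Suppose that $s=0$. Then each function $g$ vanishes at all three corners, and its
value at a boundary vertex $p_i$ is $\sum_{j<i}d(p_j,p_{j+1})$, whichever copy is
used. So these functions combine into a single function $g$ on $F$. For $e=uv$ we
may therefore define the integer
\[
  \hat c(e)=g(u)+h(u,e)=g(v)+h(v,e).
\]
If edges $e$ and $f$ share a vertex $u$, then
$\hat c(f)-\hat c(e)=h(u,f)-h(u,e)$. This number lies in $\{-1,0,1\}$ and is
congruent to $c(f)-c(e)$ modulo $k$. It is thus $0$ if $c(f)=c(e)$, and $1$ if
$c(f)=c(e)+1$. As $c$ is a contraction, $\hat c$ is constant on every colour
class and grows by one from each class to the next. Going once around $C_k$
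gives a contradiction. Hence $s\ne0$.
\end{proof}

\subsection{Contraction to the six-vertex path}

\begin{lemma}\label{lem:path}
\contr{P_6} is NP-hard in line graphs.
\end{lemma}
\begin{proof}
We reduce from \textsc{SAT} with variables $x_1,\dots,x_N$ and nonempty clauses.
After adding the clauses $x_i\vee\bar x_i$, every literal occurs in some clause.
We build a graph $F$ as follows.
\begin{enumerate}
\item Take vertices $w_0,\dots,w_N$. For each literal
  $\lambda\in\{x_i,\bar x_i\}$, occurring in $r$ clauses, add a path $Q_\lambda$
  with $2r$ edges from $w_{i-1}$ to $w_i$. Its second, fourth, \dots, $2r$-th
  vertices are \emph{occurrence vertices}, one for each clause containing
  $\lambda$. Its other vertices, including both ends, are \emph{plain}.
\item Add a vertex $p$ adjacent to all plain vertices.
\item For every clause $C$, add a vertex $y_C$ adjacent to the occurrence
  vertices of $C$.
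\item Add a vertex $v$ adjacent to $p$ and to every $y_C$.
\item Add paths $vv'v''$ and $w_0uu'w_N$, where $v',v'',u,u'$ are new vertices.
\end{enumerate}

Suppose that the formula has a satisfying assignment. Let $Q$ be the path from
$w_0$ to $w_N$ formed by the paths $Q_\lambda$ of the false literals. Give
colour $1$ to $uu'$, and colour $2$ to $uw_0$, $u'w_N$ and the edges of $Q$. Give
colour $6$ to $v'v''$, colour $5$ to $vv'$, and colour $4$ to the other edges at
$v$. All remaining edges get colour $3$. At every vertex the colours differ by
at most one, and all five consecutive pairs occur, at $u$, $w_0$, $p$, $v$ and
$v'$. Only the connectivity of colour $3$ needs an argument. Every edge of a
path $Q_\lambda$ has a plain end, which is joined to $p$ in colour $3$. Every
clause $C$ has a true literal, so $y_C$ is joined in colour $3$ to a path
$Q_\lambda$ whose edges all have colour $3$. Thus we have a contraction of
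$L(F)$ to $P_6$.

Conversely, let $c$ be such a contraction. Every edge other than $uu'$ has an
end in $N[p]\cup N[v]$. As $p$ and $v$ are adjacent, any two such edges are at
distance at most four in $L(F)$. Edges of colours $1$ and $6$ are at distance at
least five. So, after reversing the order of the colours if necessary, $uu'$ is
the only edge of colour $1$.

Let $f$ be an edge of colour $6$, and let $x$ be an end of $f$ in
$N[p]\cup N[v]$. We have $c(w_0p)\le3$, so the edges at $p$ have colours at most
$4$, and the edges with an end in $N[p]$ have colours at most $5$. Hence
$x\notin N[p]$, and $x$ is a neighbour of $v$. The walk
\[
  uu',\quad uw_0,\quad w_0p,\quad pv,\quad vx,\quad f
\]
in $L(F)$ must then have the colours $1,2,\dots,6$, in this order. It follows
that the edges at $v$ have colours at least $4$, and that the edges at $p$ and at
every $y_C$ have colours at least $3$.

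The edges $uw_0$ and $u'w_N$ have colour $2$, and this colour class is
connected. So $F$ has a path $Q$ from $w_0$ to $w_N$ in colour $2$. It avoids
$p$, $v$, every $y_C$ and the edge $uu'$. It therefore consists of exactly one of
$Q_{x_i}$ and $Q_{\bar x_i}$ for each $i$. Make the literals of these paths
false, and suppose that a clause $C$ is not satisfied. Then every occurrence
vertex $z$ of $C$ lies on $Q$, and its only edge outside $Q$ is $zy_C$. This edge
meets an edge of colour $2$ and the edge $vy_C$ of colour at least $4$, so it
has colour $3$. Apart from one another, these edges $zy_C$ meet only $vy_C$ and
edges of $Q$. They thus form a component of colour class $3$ that does not
contain $w_0p$, a contradiction. So the formula is satisfied.
\end{proof}

\section{Conclusions}\label{s:concl}

Together with~\cite{MPL}, our results determine the complexity of \dc in
$K_{1,t}$-free graphs for every fixed $t$. The problem is solvable in polynomial
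time for $t\le3$. For $t\ge4$ it is NP-complete, and under ETH its complexity is
$2^{\Theta(\sqrt n)}$. In line graphs the three ways of mapping onto the
four-cycle behave differently: \dc is easy~\cite{MPL}, while compaction and
contraction are NP-complete.

Two questions stand out. The first is the complexity of \contr{P_5} in claw-free
graphs, the last unresolved case among paths and cycles. The proof of
Lemma~\ref{lem:path} does not extend to it, because distances no longer force
the position of an end class. The second concerns the dependence on $t$ in
Theorem~\ref{thm:alg}. Our lower bound is for fixed $t$, and we do not know
whether an exponent of order $t\sqrt n$ is necessary when $t$ grows with $n$, in
the range $t\le\sqrt n$.

\end{document}
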